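\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\hL{\hat{L}}
\def\Tr{\mathrm{Tr}}
\def\MM{{\cal M}}
\def\DD{{\cal D}}
\def\WW{{\cal W}}
\def\LL{\hat{\cal L}}
\def\NN{{\cal N}}
\def\Ss{\mathbb{S}}
\def\bB{\mathbf{B}}
\def\bC{\mathbf{C}}
\def\ot{\otimes}
\def\ov{\overline}
\def\up{\uparrow}
\def\la{\lambda}
\def\si{\sigma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pf{\smallskip\noindent{\bf Proof.} }
\def\epf{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{A complete Wick theorem and matrix Capelli identities for arbitrary
differential monomials on Reflection Equation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
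\maketitle

\begin{abstract}
The Wick formula of Gurevich, Saponov and Zaitsev multiplies a normally ordered monomial in quantum vector fields on a Reflection Equation algebra by one more vector field. We prove the Wick theorem for an arbitrary product of coordinates, quantum derivatives and such monomials. Every classical contraction contributes one normally ordered monomial times one explicit braid. We also obtain a matrix Capelli identity for every word in coordinates, derivatives and vector fields. As applications, we compute the eigenvalues of all quantum cut-and-join operators for Hecke symmetries of any bi-rank, and show that normal ordering preserves centrality for all skew-invertible Hecke symmetries with a given parameter $q$ if and only if $q$ is not a root of unity.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020: 17B37, 81R50, 20C08}

\section{Introduction}

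This paper is concerned with bringing quantum differential operators on Reflection Equation (RE) algebras to normal order.

Let $V$ be a complex vector space of dimension $N$. A {\it braiding} is an invertible operator $R$ on $V^{\ot 2}$ with $R_1R_2R_1=R_2R_1R_2$, where $R_i$ acts in the tensor factors $i$ and $i+1$. It is a {\it Hecke symmetry} if
\be
R-R^{-1}=\nu I,\qquad \nu=q-q^{-1},\qquad q\in\mathbb{C}\setminus\{0,\pm1\}.
\label{Hecke}
\ee
Take two $N\times N$ matrices of generators, the coordinates $M=\|m_i^j\|$ and the derivatives $D=\|\partial_i^j\|$. The RE algebras $\MM(R)$ and $\DD(R^{-1})$ are defined by
\be
R_1M_1R_1M_1=M_1R_1M_1R_1,\qquad R_1^{-1}D_1R_1^{-1}D_1=D_1R_1^{-1}D_1R_1^{-1}.
\label{RE}
\ee
Their quantum double $\WW(R)$, introduced in \cite{GPS2}, has in addition the relation
\be
D_1R_1M_1R_1=R_1M_1R_1^{-1}D_1+R_1.
\label{DM}
\ee
For the flip $R=P$ this is the Weyl algebra of the space of matrices. The entries of $\hL=MD$ are the quantum vector fields. They generate a subalgebra $\LL(R)$, which is an analog of $U(gl(N))$.

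Put $\hL_{\ov k}=R_{k-1}\cdots R_1\hL_1R_1^{-1}\cdots R_{k-1}^{-1}$ and $J_k=R_{k-1}\cdots R_1R_1\cdots R_{k-1}$, $J_1=I$. For a skew-invertible Hecke symmetry and generic $q$, Gurevich, Saponov and Zaitsev \cite{GSZ} proved the Wick formula
\be
:\!\hL_{\ov1}\cdots\hL_{\ov k}\!:\,\hL_{\ov{k+1}}=\;:\!\hL_{\ov1}\cdots\hL_{\ov{k+1}}\!:+:\!\hL_{\ov1}\cdots\hL_{\ov k}\!:\,\frac{I-J_{k+1}^{-1}}{\nu}.
\label{oldW}
\ee
Its iteration is the universal matrix Capelli identity \cite{GSZ,Z}:
\be
\hL_{\ov1}\Bigl(\hL_{\ov2}-\frac{I-J_2^{-1}}{\nu}\Bigr)\cdots\Bigl(\hL_{\ov k}-\frac{I-J_k^{-1}}{\nu}\Bigr)
=M_{\ov1}\cdots M_{\ov k}\,D_{\ov k}\cdots D_{\ov1}\,(J_1\cdots J_k)^{-1}.
\label{oldC}
\ee
Both sides of (\ref{oldC}) are equal to $:\!\hL_{\ov1}\cdots\hL_{\ov k}\!:$. Projections and limits of (\ref{oldC}) give the identities of Okounkov \cite{Ok1,Ok2}, those of Jing, Liu and Molev \cite{JLM}, and the recent super version of Li, Liu and Zhang \cite{LLZ}.

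Formula (\ref{oldW}) involves two factors, the second of degree one, and at most one contraction. The classical Wick theorem has none of these restrictions. Our main result, Theorem \ref{th:W}, removes them in the quantum case. It treats any number of factors in any order, each factor being a matrix $M$, a matrix $D$, or a normally ordered monomial in $\hL$ of any degree. The product is expanded over the same contractions as in the classical case, and the coefficient of each term is a single braid. The theorem holds for every braiding. In the setting of \cite{GSZ} it gives the normal form of every product of generators of $\WW(R)$. In the opposite direction, Theorem \ref{th:C} extends (\ref{oldC}) to an arbitrary word in $M$, $D$ and $\hL$.

For one $q$-boson, the coefficients of the Wick expansion are powers of $q$ read off from rook placements or contraction diagrams \cite{V,MSS}. Our coefficients are a braid-valued version of that statistic. Wick formulas for field operators on Fock spaces twisted by a Yang--Baxter operator are given in \cite{Kr,Y}. There the twisting acts on the one-particle space, whereas our braids are made of the matrix $R$ itself.

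We give two applications. The first is a closed formula for the eigenvalues of all quantum immanants and cut-and-join operators, for any bi-rank (Theorem \ref{th:spec}). The lowest cut-and-join operator was treated in \cite{GPeS}. Eigenvalues of Casimir operators were found in other forms for the Drinfeld--Jimbo matrix \cite{JLM}, for its super analog \cite{LLZ}, and for bi-rank $(m|0)$ \cite{GSZ2}. The second application concerns the theorem of \cite{GSZ} that normal ordering takes elements of the characteristic subalgebra to central operators. We show that it extends to all central elements if $q$ is not a root of unity, and that this extension is false at every root of unity $q\ne\pm1$ (Theorem \ref{th:Z}).

Section \ref{s2} collects notation and structural facts. The Wick theorem is proved in Section \ref{s3} and the Capelli identities in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the applications.

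\section{Preliminaries}
\label{s2}

For an $N\times N$ matrix $X$ put $X_{\ov1}=X_1$ and $X_{\ov{a+1}}=R_aX_{\ov a}R_a^{-1}$. The braid relation gives
\be
R_iX_{\ov a}=X_{\ov a}R_i,\qquad i\ne a-1,\ a.
\label{comm}
\ee
We write $[k]=\{1,\dots,k\}$ and $[a,b]=\{a,\dots,b\}$. For $S=\{s_1<\dots<s_r\}$ let
$$
M_S=M_{\ov{s_1}}\cdots M_{\ov{s_r}},\qquad D_S=D_{\ov{s_r}}\cdots D_{\ov{s_1}},\qquad F_S=M_SD_S .
$$
Empty products are equal to $I$. Thus $F_{\{b\}}=\hL_{\ov b}$, and
$$
:\!\hL_{\ov1}\cdots\hL_{\ov k}\!:\;=F_{[k]}\Theta_k^{-1},\qquad \Theta_k=J_1\cdots J_k=(R_{k-1}\cdots R_1)^k .
$$
The matrices $M_{[k]}$, $D_{[k]}$ and $\Theta_k$ commute with $R_1,\dots,R_{k-1}$.

A matrix $A$ acting in the first $l$ spaces is shifted by the rule
$$
A^{\up k}=\beta_{kl}A\beta_{kl}^{-1},\qquad \beta_{kl}=u_1\cdots u_l,\qquad u_j=R_{k+j-1}\cdots R_{j+1}R_j .
$$
This shift takes $X_{\ov a}$ to $X_{\ov{a+k}}$ and $R_i$ to $R_{i+k}$.

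Our coefficients will be built from the inverses of the band generators \cite{BKL} of the braid group,
$$
t_{ab}=R_{b-1}\cdots R_{a+1}\,R_a^{-1}\,R_{a+1}^{-1}\cdots R_{b-1}^{-1},\qquad a<b .
$$
We use two of their standard relations:
\be
t_{ac}t_{ab}=t_{ab}t_{bc}\quad(a<b<c),\qquad t_{ad}t_{bc}=t_{bc}t_{ad}\quad(a<b<c<d).
\label{band}
\ee
In $\WW(R)$ we have, for $a<b$,
\be
D_{\ov a}M_{\ov b}=M_{\ov b}D_{\ov a}\,t_{ab}^2+t_{ab},
\label{ab1}
\ee
\be
t_{ab}D_{\ov b}=D_{\ov a}t_{ab},\qquad D_{\ov a}\,t_{ab}D_{\ov a}\,t_{ab}^{-1}=D_{\ov b}D_{\ov a}.
\label{ab2}
\ee
For $(a,b)=(1,2)$ these are (\ref{DM}), the definition of $D_{\ov2}$, and (\ref{RE}). The general case follows by shifting by $a-1$ and conjugating by $R_{b-1}\cdots R_{a+1}$.

A braiding is {\it skew-invertible} if $\Tr_2R_{12}\Psi_{23}=P_{13}=\Tr_2\Psi_{12}R_{23}$ for some $\Psi$. Equivalently, the partial transpose $(PR)^{t_1}$ is invertible. Except in Lemma \ref{l:DF} and Theorem \ref{th:W}, we assume, as in \cite{GSZ}, that $R$ is a Hecke symmetry and that $R$ and $R^{-1}$ are skew-invertible. No limit $q\to1$ is required, and roots of unity are allowed unless we say otherwise.

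The next two lemmas are known for generic $q$ (cf.\ \cite{IOP,GPS1,GPS2}). We include proofs because we need them for all $q$.

\begin{lemma}\label{l:span}
Let $A$ and $A'$ be matrices over an algebra, acting in the first $k$ and the first $l$ spaces respectively. The entries of $A\,A'^{\up k}$ have the same span as the products $aa'$, where $a$ is an entry of $A$ and $a'$ is an entry of $A'$. The entries of $A'^{\up k}A$ have the same span as the products $a'a$.
\end{lemma}

\pf Let $\beta=\beta_{kl}$. The entries of $A\beta A'$ are $\sum_{x,y}A_{ax}\,\beta_{(x,b),(y,c)}A'_{yd}$. So we must show that the square matrix $\|\beta_{(x,b),(y,c)}\|$, with rows $(x,y)$ and columns $(b,c)$, is invertible. Up to reordering of indices, it is the transpose in the first $l$ spaces of
$$
\prod_{j=1}^l\bigl({\cal R}_{j,l+k}\cdots{\cal R}_{j,l+1}\bigr),\qquad {\cal R}=PR .
$$
This transpose equals $\prod_j({\cal R}^{t_j}_{j,l+1}\cdots{\cal R}^{t_j}_{j,l+k})$, which is invertible. The second claim concerns $A'\beta^{-1}A$ and follows from the same argument for $R^{-1}$.\epf

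Let $\MM_k$ and $\DD_k$ be the homogeneous components of degree $k$.

\begin{lemma}\label{l:flat}
{\rm 1.} The entries of $M_{[k]}$ span $\MM_k$. If an $N^k\times N^k$ matrix $A$ over a vector space commutes with $R_1,\dots,R_{k-1}$, then $M_{[k]}\mapsto A$ defines a linear map on $\MM_k$.

{\rm 2.} The multiplication map $\MM(R)\ot\DD(R^{-1})\to\WW(R)$ is bijective.
\end{lemma}

\pf 1. By Lemma \ref{l:span}, the $N^{2k}$ entries of $M_{[k]}$ span the degree $k$ part of the free algebra on the $m_i^j$, so they form its basis. The first relation (\ref{RE}) is equivalent to $[R_1,M_{[2]}]=0$. In the free algebra
$$
[R_i,M_{[k]}]=M_{[i-1]}\,[R_1,M_{[2]}]^{\up(i-1)}M_{[k-i-1]}^{\up(i+1)} .
$$
By the same lemma, the entries of these commutators span the degree $k$ part of the ideal of relations.

2. Impose at first only (\ref{DM}). By Lemma \ref{l:span} it amounts to one rewriting rule for each product $\partial_i^jm_r^s$. These rules have no overlaps, so as a vector space we get the tensor product of two free algebras. There (\ref{ab1}) gives
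\begin{align*}
D_1M_{\ov2}M_{\ov3}&=M_{\ov2}M_{\ov3}D_1R_1^{-1}R_2^{-2}R_1^{-1}+X+R_2^{-1}XR_2^{-1},& X&=M_{\ov3}R_1^{-1},\\
D_{\ov2}D_1M_{\ov3}&=M_{\ov3}D_{\ov2}D_1J_3^{-1}+X'+R_1X'R_1,& X'&=D_1R_1^{-2}R_2^{-1}.
\end{align*}
Take the commutator of the first line with $R_2$ and of the second with $R_1$. By (\ref{Hecke}) the terms with $X$ and $X'$ disappear. By Lemma \ref{l:span}, a derivative can therefore be moved through the space of relations of $\MM(R)$, and a coordinate through that of $\DD(R^{-1})$. Hence imposing (\ref{RE}) just factors each free algebra by its own ideal.\epf

We say that elements of $\MM(R)\DD_k$ have {\it order} $k$. The action $a\triangleright z$ of $a\in\WW(R)$ on $z\in\MM(R)$ is the component of $az$ of order zero.

Let $\LL_k\subset\MM_k\DD_k$ be the span of the entries of $F_{[k]}$. By Lemma \ref{l:flat}, the normal ordering $z\mapsto\;:\!z(\hL)\!:$ of \cite{GSZ} is a well-defined linear map
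$$
\NN:\MM_k\to\LL_k,\qquad \NN(M_{[k]})=F_{[k]}\Theta_k^{-1}.
$$
It is bijective, because the character $D\mapsto I$ of $\DD(R^{-1})$ sends $F_{[k]}$ back to $M_{[k]}$.

\section{Wick theorem for arbitrary products}
\label{s3}

We first describe the products to be ordered and their contractions.

\begin{definition}\rm
A {\it word} is a product $O=O_1\cdots O_p$ of factors of the form $D_{\ov a}$, $M_{\ov b}$ or $F_U$, where different factors have no common indices. The indices of these factors are said to be of type $D$, $M$ and $L$ respectively. We require that the indices of type $D$ decrease from left to right, that the other indices increase from left to right, and that every index of type $D$ be smaller than every index of another type. We write $a\prec b$ if the factor containing $a$ stands strictly to the left of the factor containing $b$.
\end{definition}

\begin{remark}\rm
The numbering convention does not restrict generality. Given any sequence of matrices $D$, $M$, $F_{[l]}$, form the corresponding word with indices $1,\dots,n$. It has one of the forms $O'^{\up1}D_1$, $O'M_1^{\up(n-1)}$, $O'F_{[l]}^{\up(n-l)}$, where $O'$ is a shorter word. By Lemma \ref{l:span} and induction, every product of entries of the given matrices, taken in the given order, is a linear combination of entries of the word.
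\end{remark}

\begin{definition}\rm
A {\it chain} is a sequence of indices $c_0\prec c_1\prec\dots\prec c_r$, $r\ge0$, in which an index of type $D$ can only be the first and an index of type $M$ can only be the last. The index $c_0$ is the {\it head} of the chain. A {\it contraction scheme} $\pi$ is a partition of all indices of the word into chains. We denote by $S(\pi)$ the set of heads which are not of type $D$, and by $T(\pi)$ the set of heads of the chains containing no index of type $M$.
\end{definition}

These are exactly the classical Wick contractions: in each chain the derivative carried by $c_i$ is paired with the coordinate carried by $c_{i+1}$.

Let $a$ be the head of a chain $\Gamma$ of $\pi$, and let $b\succ a$ be of type $M$ or $L$. Then $a<b$. Define
$$
e_\pi(a,b)=\begin{cases}
1&\text{if }b\in\Gamma,\\
0&\text{if the head of the chain containing $b$ is smaller than $a$},\\
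0&\text{if $\Gamma$ contains some $b'<b$ which has type $M$ or lies in the same factor as $b$},\\
2&\text{otherwise}.
\end{cases}
$$
The {\it weight} of $\pi$ is the product over all such pairs
\be
w_\pi=\prod t_{ab}^{\,e_\pi(a,b)},
\label{weight}
\ee
where $t_{ab}$ stands to the left of $t_{a'b'}$ whenever $a\ge a'$ and $b\ge b'$. Two pairs which this rule does not compare are nested, and the corresponding factors commute by (\ref{band}). So $w_\pi$ is well defined.

The main step is to move a derivative through a whole normally ordered monomial.

\begin{lemma}\label{l:DF}
For any braiding $R$, any set $U=\{b_1<\dots<b_l\}$ and $a<b_1$,
\be
D_{\ov a}F_U=F_UD_{\ov a}\,t_{ab_l}^2\cdots t_{ab_1}^2+\sum_{i=1}^lF_{U\setminus b_i}D_{\ov a}\,t_{ab_i}\,t_{ab_{i-1}}^2\cdots t_{ab_1}^2 .
\label{DF}
\ee
\end{lemma}

\pf We use induction on $l$, the case $l=0$ being trivial. Put $b=b_1$, $t=t_{ab}$ and $U'=U\setminus b$. Then $F_U=M_{\ov b}F_{U'}D_{\ov b}$, and $t$ commutes with $F_{U'}$ by (\ref{comm}). From (\ref{ab1}) and the first relation (\ref{ab2}) we get
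$$
D_{\ov a}F_U=M_{\ov b}\,(D_{\ov a}F_{U'})\,tD_{\ov a}t+F_{U'}D_{\ov a}t .
$$
The last summand is the term $i=1$ of (\ref{DF}). By induction, $D_{\ov a}F_{U'}$ is a sum of terms $F_{U''}D_{\ov a}v$, where $U''\subset U'$ and $v$ is a product of matrices $t_{ac}$ with $c>b$. By (\ref{band}), $t^{-1}vt$ is a product of matrices $t_{bc}$, so it commutes with $D_{\ov a}$. The second relation (\ref{ab2}) now gives
$$
M_{\ov b}F_{U''}D_{\ov a}\,v\,tD_{\ov a}t=M_{\ov b}F_{U''}\,(D_{\ov a}tD_{\ov a}t^{-1})\,vt^2=F_{U''\cup b}\,D_{\ov a}\,vt^2 .
$$
These are all the remaining terms of (\ref{DF}).\epf

\begin{theorem}\label{th:W}
Let $R$ be any braiding. For every word the following identity holds in $\WW(R)$:
\be
O_1O_2\cdots O_p=\sum_\pi M_{S(\pi)}D_{T(\pi)}\,w_\pi ,
\label{Wick}
\ee
where $\pi$ runs over all contraction schemes of the word.
\end{theorem}

\pf We use induction on $p$, starting from the empty word. Multiply a term $M_SD_Tw_{\pi'}$ of the expansion of $O_1\cdots O_{p-1}$ by $O_p$ on the right. The indices of $O_p$ are either smaller than all the previous ones or larger than all of them. Hence $O_p$ commutes with $w_{\pi'}$ by (\ref{comm}).

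If $O_p=D_{\ov a}$, we obtain $M_SD_{T\cup a}w_{\pi'}$. The only way to extend $\pi'$ is to add the chain $\{a\}$, and this does not change the weight.

Otherwise $O_p=F_U$, or $O_p=M_U$ with a one-element set $U$. Move the matrices $D_{\ov a}$, $a\in T$, through $O_p$ in increasing order of $a$, using (\ref{DF}) or (\ref{ab1}). Each $a$ either passes all indices still present in $U$, or removes exactly one of them. In the latter case $D_{\ov a}$ survives if $O_p=F_U$ and disappears if $O_p=M_U$. The braid produced by $a$ commutes with all $D_{\ov{a'}}$, $a'<a$, so it can be carried to the right of the derivatives already moved.

Thus the resulting terms are labeled by the partial matchings between $T$ and $U$. Let $U'$ be the unmatched part of $U$, and let $T'$ be the set of indices of the surviving derivatives. The corresponding term is
$$
M_{S\cup U'}D_{T'\cup U'}\,v\,w_{\pi'}\quad\text{if }O_p=F_U,\qquad
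M_{S\cup U'}D_{T'}\,v\,w_{\pi'}\quad\text{if }O_p=M_U .
$$
Here $v$ is a product of powers of $t_{ab}$, $a\in T$, $b\in U$, in decreasing lexicographic order of $(a,b)$. The exponent is $1$ if $a$ is matched with $b$. It is $0$ if $b$ is matched with some $a'<a$, or if $a$ is matched with some $b'<b$. In all other cases it is $2$.

Append each matched $b$ to the chain headed by its partner, and make each unmatched $b$ a separate chain. This is a bijection from the partial matchings to the schemes $\pi$ extending $\pi'$, and the monomial above is $M_{S(\pi)}D_{T(\pi)}$. The exponents just found are $e_\pi(a,b)$. If a head $a$ of $\pi'$ is not in $T$, its chain contains an index of type $M$, so $e_\pi(a,b)=0$ for $b\in U$. The exponents with $b\notin U$ are the same for $\pi$ and $\pi'$. Finally, the order of the factors in $vw_{\pi'}$ obeys the rule in (\ref{weight}). Hence $vw_{\pi'}=w_\pi$.\epf

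\begin{example}\rm
The simplest cases beyond (\ref{oldW}) include
\begin{align*}
\hL_{\ov1}F_{\{2,3\}}={}&F_{\{1,2,3\}}\,t_{13}^2t_{12}^2+F_{\{1,2\}}\,t_{13}t_{12}^2+F_{\{1,3\}}\,t_{12},\\
D_{\ov2}D_{\ov1}M_{\ov3}M_{\ov4}={}&M_{\ov3}M_{\ov4}D_{\ov2}D_{\ov1}\,t_{24}^2t_{23}^2t_{14}^2t_{13}^2
+M_{\ov4}D_{\ov2}\,t_{24}^2t_{13}+M_{\ov3}D_{\ov2}\,t_{23}^2t_{14}t_{13}^2\\
&+M_{\ov4}D_{\ov1}\,t_{23}t_{14}^2t_{13}^2+M_{\ov3}D_{\ov1}\,t_{24}t_{23}^2t_{14}^2t_{13}^2
+t_{24}t_{13}+t_{23}t_{14}t_{13}^2 .
\end{align*}
For $\hL_{\ov1}\cdots\hL_{\ov n}$ the schemes are all set partitions of $[n]$, and (\ref{Wick}) inverts the Capelli identity (\ref{oldC}).
\end{example}

Let us recover (\ref{oldW}). For $T=\{a_1<\dots<a_r\}$ and $b>a_r$ put
$$
Q_b(T)=t_{a_rb}^2\cdots t_{a_1b}^2 .
$$
By induction, $Q_{k+1}([k])=R_k^{-1}Q_k([k-1])R_k^{-1}=J_{k+1}^{-1}$. Denote by $T_{<c}$ and $T_{>c}$ the parts of $T$ below and above $c$. The Hecke condition reads $\nu t_{cb}=I-t_{cb}^2$, so the following sum telescopes:
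\be
\sum_{c\in T}t_{cb}\,Q_b(T_{<c})=\frac{I-Q_b(T)}{\nu}.
\label{tele}
\ee
For the word $F_{[k]}F_{\{k+1\}}$ the right hand side of (\ref{Wick}) is therefore $F_{[k+1]}J_{k+1}^{-1}+F_{[k]}(I-J_{k+1}^{-1})/\nu$. Multiplication by $\Theta_k^{-1}$ gives (\ref{oldW}).

\section{Matrix Capelli identities for arbitrary words}
\label{s4}

We now express a normally ordered monomial through unordered ones. In this section $O$ is a word whose factors are single letters $D_{\ov a}$, $M_{\ov b}$, $\hL_{\ov b}$. Let $S$ be the set of its indices of types $M$ and $L$, and $T$ the set of its indices of types $D$ and $L$.

Call a scheme $\pi$ {\it reduced} if each of its chains with more than one element ends with an index of type $M$. For $b\in S$ let $T^b$ consist of those $a\in T$, $a\prec b$, whose immediate successor in $\pi$ either does not exist or is at most $b$. To each index $i$ we attach the matrix
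$$
X_i(\pi)=\begin{cases}
D_{\ov i}&\text{if $i$ has type $D$ and $\{i\}$ is a chain},\\
I&\text{if $i$ has type $D$ and heads a longer chain},\\
\Bigl(\hL_{\ov i}-\dfrac{I-Q_i(T^i)}{\nu}\Bigr)Q_i(T^i)^{-1}&\text{if $i$ has type $L$ and $\{i\}$ is a chain},\\
M_{\ov i}\,Q_i(T^i)^{-1}&\text{if $i\in S$ heads a chain ending in type $M$},\\
-\,t_{ci}^{-1}\,Q_i(T^i_{>c})^{-1}&\text{if $i$ is the immediate successor of $c$}.
\end{cases}
$$

\begin{theorem}\label{th:C}
For every word in the letters $D$, $M$, $\hL$,
\be
M_SD_T=\sum_{\pi\ \mathrm{reduced}}\ \prod_iX_i(\pi),
\label{Cap}
\ee
where the factors follow the order of the letters in the word.
\end{theorem}

\pf Let $A$ be a set of indices smaller than $b$. Apply Theorem \ref{th:W} to $D_A\hL_{\ov b}$ and $D_AM_{\ov b}$, use (\ref{tele}), and solve for the term without contractions:
\begin{align}
M_{\ov b}D_{A\cup b}&=D_A\Bigl(\hL_{\ov b}-\frac{I-Q_b(A)}{\nu}\Bigr)Q_b(A)^{-1},\label{invL}\\
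M_{\ov b}D_A&=D_AM_{\ov b}\,Q_b(A)^{-1}-\sum_{c\in A}D_{A\setminus c}\,t_{cb}^{-1}Q_b(A_{>c})^{-1}.\label{invM}
\end{align}
We argue by induction on the length of the word. Let $O'$ be the word without its last letter.

If the last letter is $D_{\ov a}$ or $\hL_{\ov b}$, its index forms a separate chain in every reduced scheme. The claim then follows from the claim for $O'$, by $D_T=D_{T\setminus a}D_{\ov a}$ in the first case, and by (\ref{invL}) with $A=T\setminus b=T^b$ in the second.

If the last letter is $M_{\ov b}$, use (\ref{invM}) with $A=T=T^b$. Its first term, together with the claim for $O'$, accounts for the schemes in which $\{b\}$ is a chain. In the term labeled by $c$ we meet $M_{S\setminus b}D_{T\setminus c}$. This is the left hand side of (\ref{Cap}) for the word $O''$ obtained from $O'$ by deleting $D_{\ov c}$ or by replacing $\hL_{\ov c}$ with $M_{\ov c}$. The reduced schemes of $O''$ correspond bijectively to the reduced schemes of $O$ in which $b$ is the immediate successor of $c$. In both schemes $c$ belongs to no set $T^i$ with $i<b$, so the factors attached to the letters of $O''$ agree.\epf

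If the word contains no letter $M$, there is only one reduced scheme, and (\ref{Cap}) is a product formula. For $\hL_{\ov1}\cdots\hL_{\ov k}$ we have $Q_i(T^i)=J_i^{-1}$. Since $J_i$ commutes with all later factors, we obtain (\ref{oldC}).

\section{Spectrum of the quantum cut-and-join operators}
\label{s5}

In this section $q$ is not a root of unity. Put $B=\Tr_1\Psi_{12}$, $C=\Tr_2\Psi_{12}$ and $\Tr_RX=\Tr(CX)$. We need the following standard properties (see \cite{IOP,GPS1}):
\be
\Tr_1(B_1R_1)=I,\qquad [R_1,C_1C_2]=0,\qquad BC=CB=\alpha I,
\label{BC}
\ee
\be
\Tr_{R(k+1\dots k+l)}A^{\up k}=I\cdot\Tr_{R(1\dots l)}A .
\label{trsh}
\ee
Here $\alpha=1-\nu\,\Tr\,C$ is equal to $q^{2(n-m)}$ if $R$ has bi-rank $(m|n)$.

The Hecke algebra $H_k(q)$ is semisimple and acts on $V^{\ot k}$ through the $R_i$. For $\mu\vdash k$ let $\chi^\mu$ be its irreducible character. Let $E_\mu$ and $Z_\mu$ be the images of a primitive idempotent and of the central idempotent of type $\mu$. For a permutation $\si$ of $[k]$ let $\bar R_\si$ be the product of the $R_i^{-1}$ along a reduced decomposition of $\si$. Put
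$$
\widehat X=\sum_\si\bar R_\si X\bar R_{\si^{-1}},\qquad X\in\mathrm{End}(V^{\ot k}).
$$
The Schur relations and the formula for the Schur elements \cite{GP}, applied with the parameter $q^{-1}$, give
\be
\widehat{E_\mu}=h_\mu Z_\mu,\qquad h_\mu=\prod_{x\in\mu}q^{-c(x)}\,\frac{q^{h(x)}-q^{-h(x)}}{q-q^{-1}}\ne0,
\label{schur}
\ee
where $c(x)$ and $h(x)$ are the content and the hook length of a box. In particular, $\widehat I=\sum_\mu\chi^\mu(1)h_\mu Z_\mu$ is invertible.

Each $F_S$ is conjugate to $F_{[\,|S|\,]}$ by a product of the $R_i$. Hence Theorem \ref{th:W} for $F_{[k]}F_{[l]}^{\up k}$, Lemma \ref{l:span} and (\ref{oldC}) give
\be
\LL(R)=\bigoplus_{k\ge0}\LL_k,\qquad \LL_k\LL_l\subset\bigoplus_{j=\max(k,l)}^{k+l}\LL_j .
\label{filt}
\ee
We compute the lowest term of this product for $l=k$. Write $F=F_{[k]}$, $\bB=B^{\ot k}$, $\bC=C^{\ot k}$, and let $\equiv$ denote equality modulo terms of order greater than $k$.

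\begin{lemma}\label{l:low}
For every $X\in\mathrm{End}(V^{\ot k})$,
\be
\Tr(XF)\,F\equiv\bB\widehat XF,\qquad F\,\Tr(XF)\equiv F\widehat X\bB .
\label{low}
\ee
\end{lemma}

\pf The schemes consisting of $k$ two-element chains have the same weights for the words $FF^{\up k}$ and $D_{[k]}M_{[k+1,2k]}$. Therefore
$$
FF^{\up k}\equiv F\,\Pi,\qquad \Pi=D_{[k]}\triangleright M_{[k+1,2k]} .
$$

{\it Step 1: computation of $\Pi$.} Let $a\le k<c\le b\le2k$. Put $x=R_{b-1}^{-1}\cdots R_c^{-1}$, and let $x^*$ be the same product in reverse order. The matrices $t_{ab}$ and $R_b^{-1}$ satisfy the braid relation, whence $t_{a,b+1}t_{ab}^2=R_b^{-1}t_{ab}R_b^{-1}$. By induction on $b$ we get $t_{ab}t_{a,b-1}^2\cdots t_{ac}^2=x\,t_{ac}\,x^*$. Also $M_{[c,2k]\setminus b}\,x=x\,M_{[c+1,2k]}$. So Theorem \ref{th:W} gives
$$
D_{\ov a}\triangleright M_{[c,2k]}=\sum_{b=c}^{2k}x\,M_{[c+1,2k]}\,t_{ac}\,x^* .
$$
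Apply this for $a=1,\dots,k$ in turn, with $c=k+a$. The matrices $x=x_a$ and $x_a^*$ arising at step $a$ commute with $D_{\ov1},\dots,D_{\ov k}$ and with $t_{j,k+j}$ for $j<a$. The products $x_1\cdots x_k$ run once over the $\bar R_\si^{\up k}$. Hence
$$
\Pi=\sum_\si\bar R_\si^{\up k}\;t_{k,2k}\cdots t_{1,k+1}\;\bar R_{\si^{-1}}^{\up k}.
$$

{\it Step 2: two identities for $\beta=\beta_{kk}=u_1\cdots u_k$.} Write $u_j=v_jR_j$, so that $t_{j,k+j}=v_ju_j^{-1}$, and put $\gamma=R_{2k-1}\cdots R_{k+1}$. We have $R_iu_j=u_jR_{i+1}$ for $j\le i\le k+j-2$. This implies $\bar R_\si\beta=\beta\bar R_\si^{\up k}$ and
$$
v_j\,u_{j+1}\cdots u_k=u_{j+1}\cdots u_k\,\gamma .
$$
By (\ref{BC}), the left hand side is also equal to $\Tr_j(B_ju_j\cdots u_k)$. Using these relations for all $j$, together with $\gamma^k=\Theta_k^{\up k}$, we find
$$
t_{k,2k}\cdots t_{1,k+1}=\Theta_k^{\up k}\beta^{-1},\qquad \Tr_{1\dots k}(\bB\beta)=\Theta_k^{\up k}.
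$$

{\it Step 3.} Since $FF^{\up k}\beta=F\beta F$, the first two steps give
$$
F\beta F\equiv\sum_\si F\bar R_{\si^{-1}}(\Theta_k\bar R_\si)^{\up k}=\sum_\si F\bar R_{\si^{-1}}\,\Tr_{1\dots k}(\bB\bar R_\si\beta).
$$
Expand $\beta$ in the matrix units of the last $k$ spaces. By the proof of Lemma \ref{l:span}, the coefficients span $\mathrm{End}(V^{\ot k})$. Hence $FYF\equiv\sum_\si\Tr(\bB\bar R_\si Y)F\bar R_{\si^{-1}}$ for every numerical matrix $Y$. In terms of multi-indices,
$$
F_{ab}F_{cd}\equiv\sum_\si(\bB\bar R_\si)_{cb}\,(F\bar R_{\si^{-1}})_{ad}.
$$
Both $F$ and $\bB$ commute with all $\bar R_\si$. Summation against $X_{ba}$ and against $X_{dc}$ gives the two formulas (\ref{low}).\epf

The {\it quantum immanants} (cf.\ \cite{Ok1,JLM,Z}) are the operators
$$
\Ss_\mu=\Tr_{R(1\dots k)}(E_\mu F_{[k]}),\qquad \mu\vdash k .
$$
The function $y\mapsto\Tr_{R(1\dots k)}(yF_{[k]})$ on $H_k(q)$ vanishes on commutators, so
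\be
\Tr_{R(1\dots k)}(yF_{[k]})=\sum_{\mu\vdash k}\chi^\mu(y)\,\Ss_\mu .
\label{char}
\ee
The cut-and-join operator \cite{GPeS} of a partition $\Delta\vdash k$ is
$$
W^\Delta=\;:\!\Tr_R\hL^{\Delta_1}\,\Tr_R\hL^{\Delta_2}\cdots\!:\;=\Tr_{R(1\dots k)}(\tau_\Delta\Theta_k^{-1}F_{[k]}),
$$
where $\tau_\Delta$ is the product of the Coxeter elements of consecutive blocks of sizes $\Delta_i$.

For $\la\vdash n$ let $\MM^\la$ be the span of the entries of $Z_\la M_{[n]}$. These spaces add up to $\MM_n$, and $\MM^\la$ contains the Schur polynomial $s_\la(M)=\Tr_{R(1\dots n)}(E_\la M_{[n]})$. Let $c^\la_{\mu\kappa}$ be the Littlewood--Richardson coefficients and $c(\mu)=\sum_{x\in\mu}c(x)$.

\begin{theorem}\label{th:spec}
Let $\mu,\Delta\vdash k$. The operators $\Ss_\mu$ and $W^\Delta$ act on $\MM^\la$ by the scalars
\be
\alpha^kh_\la\sum_\kappa\frac{c^\la_{\mu\kappa}}{h_\kappa}\qquad\text{and}\qquad
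\alpha^kh_\la\sum_{\mu\vdash k}\sum_\kappa q^{-2c(\mu)}\chi^\mu(\tau_\Delta)\,\frac{c^\la_{\mu\kappa}}{h_\kappa}
\label{spec}
\ee
respectively.
\end{theorem}

\pf Since $\Theta_kE_\mu=q^{2c(\mu)}E_\mu$, the second formula follows from the first and (\ref{char}). Let $n=|\la|$. If $n<k$, both the operator and the sum vanish.

Let $n=k$. Lemma \ref{l:low} with $X=\bC E_\mu$ and (\ref{schur}) give $\Ss_\mu F\equiv\alpha^kh_\mu Z_\mu F$. The component of order $k$ on the left is $(\Ss_\mu\triangleright M_{[k]})D_{[k]}$. Substituting $D\mapsto I$, we get
\be
\Ss_\mu\triangleright M_{[k]}=\alpha^kh_\mu Z_\mu M_{[k]},
\label{diag}
\ee
as claimed.

Let $n>k$. By (\ref{diag}), the operator $\sum_{\kappa\vdash n-k}\alpha^{k-n}h_\kappa^{-1}\Ss_\kappa$ is the identity on $\MM_{n-k}$. We may therefore insert it between $M_{[k]}$ and $D_{[k]}$ without changing the action of $\Ss_\mu$ on $\MM_n$. (A similar device is used for generalized binomial coefficients, cf.\ \cite{BR}.) By (\ref{trsh}) and (\ref{char}),
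$$
\Tr_{R(1\dots k)}\bigl(E_\mu M_{[k]}\,\Ss_\kappa\,D_{[k]}\bigr)=\Tr_{R(1\dots n)}\bigl(E_\mu E_\kappa^{\up k}F_{[n]}\bigr)=\sum_{\rho\vdash n}c^\rho_{\mu\kappa}\,\Ss_\rho .
$$
It remains to apply (\ref{diag}) to the $\Ss_\rho$.\epf

The eigenvalues depend on $R$ only through $q$ and $\alpha$. At $q=1$ the expressions (\ref{spec}) become the Okounkov--Olshanski formula for shifted Schur functions \cite{OO} and, up to normalization, the eigenvalues found in \cite{MMN}.

\section{Normal ordering of central elements}
\label{s6}

The characteristic subalgebra of $\MM(R)$ is spanned by the central elements $\Tr_{R(1\dots k)}(yM_{[k]})$, $y\in H_k(q)$ \cite{IOP}. It is proved in \cite{GSZ} that for $q$ not a root of unity their normally ordered forms are central in $\LL(R)$. These forms span the same space as the $\Ss_\mu$. We now ask whether $\NN$ preserves the centrality of every element.

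We need the following auxiliary fact. For the Drinfeld--Jimbo matrix it amounts to the well-known description of the center (see \cite{JW}), and for the super analog of that matrix over $\mathbb C(q)$ the center is found in \cite{LLZ}. Our argument is modeled on the vanishing characterization of quantum immanants \cite{Ok1}.

\begin{lemma}\label{l:Z}
If $q$ is not a root of unity, the $\Ss_\mu$, including $\Ss_\emptyset=1$, span the center of $\LL(R)$.
\end{lemma}

\pf Let $z$ be central, and let $z_k=\Tr(XF)$, $F=F_{[k]}$, be its lowest nonzero component in (\ref{filt}). By (\ref{filt}) we have $z_kF\equiv Fz_k$, so Lemma \ref{l:low} gives $\bB\widehat XF=F\widehat X\bB$.

Substituting $D\mapsto I$ and using Lemma \ref{l:flat}, we may replace $F$ here by any numerical matrix $Y$ commuting with $R_1,\dots,R_{k-1}$. The choice $Y=I$ shows that $\bB\widehat X=\widehat X\bB$. This matrix then commutes with all such $Y$, and by the double commutant theorem it lies in the image of $H_k(q)$. Thus $\widehat X=\bC y$ with $y$ in this image. Cyclicity of the trace gives
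$$
z_k=\Tr\bigl(\widehat X\,\widehat I^{-1}F\bigr)=\Tr_{R(1\dots k)}\bigl(y\,\widehat I^{-1}F\bigr).
$$
By (\ref{char}) this is a combination of the $\Ss_\mu$. So $z-z_k$ is central and has fewer components, and we finish by induction.\epf

\begin{theorem}\label{th:Z}
{\rm 1.} If $q$ is not a root of unity, $\NN$ maps the center of $\MM(R)$ bijectively onto the center of $\LL(R)$.

{\rm 2.} If $q^2$ has finite order $\ell\ge2$, there are a Hecke symmetry $R$ on $\mathbb C^3$ with parameter $q$, with $R^{\pm1}$ skew-invertible, and a central element $z\in\MM_{\ell+1}$ such that $\NN(z)$ is not central in $\LL(R)$.
\end{theorem}

\pf The matrix $K=\|k_i^j\|=I-\nu\hL$ satisfies the same relation (\ref{RE}) as $M$ \cite{GSZ}, and its entries generate $\LL(R)$.

1. The center of $\MM(R)$ is graded. If $z\in\MM_k$ is central, then $z(K)$ is central in $\LL(R)$, and by Lemma \ref{l:Z} so are all its components. By (\ref{oldC}) its component of order $k$ is $(-\nu)^k\NN(z)$. The map $\NN$ is injective, and each $\Ss_\mu$ is the image of an element of the characteristic subalgebra.

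2. Denote the basis vectors of $V^{\ot n}$ by $|i_1\dots i_n\rangle$, and write $3^\ell$ for the index $3$ repeated $\ell$ times. Take the multiparameter Hecke symmetry \cite{Re}
$$
R|ij\rangle=p_{ij}|ji\rangle+\begin{cases}\nu|ij\rangle,&i<j,\\0,&i\ge j,\end{cases}
\qquad p_{ii}=q,\qquad p_{ij}p_{ji}=1\quad(i\ne j),
$$
with $p_{12}=p_{23}=1$ and $p_{13}^\ell=q^{\ell-2}$. The partial transposes of $PR^{\pm1}$ are triangular with nonzero diagonal, so $R^{\pm1}$ are skew-invertible. Put $\Lambda_1=q^2$ and $\Lambda_2=\Lambda_3=1$. The entry $\langle i1|\cdot|j1\rangle$ of the first relation (\ref{RE}) reads
\be
m_1^1\,m_i^j=\Lambda_i^{-1}\Lambda_j\,m_i^j\,m_1^1 .
\label{corner}
\ee
We compensate this factor by an element of Frobenius type (cf.\ \cite{CGJ}).

{\it Step 1.} Let $A$ be a polynomial in $M_1,R_1,\dots,R_{\ell-1}$ which commutes with $R_1,\dots,R_{\ell-1}$. We claim that $f_A=\langle2^\ell|A|3^\ell\rangle$ satisfies
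\be
f_A\,m_i^j=\Lambda_i\Lambda_j^{-1}\,m_i^j\,f_A .
\label{frob}
\ee
Put $g_\pm=R_1^{\pm1}\cdots R_\ell^{\pm1}$, so that $g_\pm R_s=R_{s+1}g_\pm$ for $s<\ell$. The matrix $g_-^{-1}M_1g_+$ commutes with these $R_s$, and with $M_1$ by (\ref{RE}). Hence
\be
g_-Ag_-^{-1}\,M_1=M_1\,g_+Ag_+^{-1}.
\label{exch}
\ee
Consider $\langle i2^\ell|\,g_\epsilon Ag_{\epsilon'}^{-1}\,|j3^\ell\rangle$ for arbitrary signs $\epsilon,\epsilon'$. The matrices $R_1,\dots,R_{\ell-1}$ multiply $Ag_{\epsilon'}^{-1}|j3^\ell\rangle$ by $q$, and $R_2,\dots,R_\ell$ multiply $\langle i2^\ell|$ by $q$. Moreover,
$$
g_+-g_-=\nu\sum_{s=1}^\ell(R_{s+1}^{-1}\cdots R_\ell^{-1})(R_1\cdots R_{s-1}),\qquad \sum_{s=1}^\ell q^{2s-\ell-1}=0 .
$$
So this matrix element does not depend on $\epsilon$. By the mirror argument it does not depend on $\epsilon'$.

For suitable signs, each factor $R^{\pm1}$ acts on the outer vectors as a multiple of the flip. Then $\langle i2^\ell|g_\epsilon=p_{2i}^\ell\langle2^\ell i|$ and $g_{\epsilon'}^{-1}|j3^\ell\rangle=p_{j3}^\ell|3^\ell j\rangle$. The matrix element is therefore
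$$
\delta_{ij}\,(p_{2i}p_{i3})^\ell f_A=\delta_{ij}\,q^\ell\Lambda_i^{-1}f_A .
$$
Now (\ref{frob}) is the entry $\langle i2^\ell|\cdot|j3^\ell\rangle$ of (\ref{exch}).

Let $f=\langle2^\ell|M_{[\ell]}|3^\ell\rangle$. By (\ref{corner}) and (\ref{frob}), the element $z=fm_1^1$ is central in $\MM(R)$. The same reasoning applies to $K$ in place of $M$, with $A=\NN(M_{[\ell]})$, which is a polynomial of the required kind by (\ref{oldC}). Thus
\be
\NN(f)\,k_1^1\ \text{ is central in }\LL(R),\qquad \NN(f)\,k_2^1=q^{-2}k_2^1\,\NN(f).
\label{Nf}
\ee

{\it Step 2.} We have $M_{[\ell+1]}\,g_-^{-1}=M_{[\ell]}\,g_-^{-1}M_1$ and $J_{\ell+1}=g_-^{-1}g_+$. So (\ref{oldW}) gives
$$
\NN\bigl(M_{[\ell]}\,g_-^{-1}M_1\bigr)=\NN(M_{[\ell]})\,g_-^{-1}\hL_1-\nu^{-1}\NN(M_{[\ell]})\,(g_-^{-1}-g_+^{-1}).
$$
Take the entry $\langle2^\ell i|\cdot|13^\ell\rangle$ for $i=1,2$. For either sign, the part of $g_\pm^{-1}|j3^\ell\rangle$ with last index $i$ is $\delta_{ij}p_{i3}^\ell|3^\ell i\rangle$. The last term therefore drops out, and
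$$
\NN(fm_i^1)=\NN(f)\,\hat l_i^{\,1},\qquad i=1,2 .
$$
For $i=1$ this says that $\nu\,\NN(z)=\NN(f)-\NN(f)k_1^1$. Suppose that $\NN(z)$ is central. By (\ref{Nf}), $\NN(f)$ is then central and $\NN(f)k_2^1=0$. Since $k_2^1=-\nu\hat l_2^{\,1}$, the case $i=2$ and the injectivity of $\NN$ give $fm_2^1=0$.

{\it Step 3.} We show that $fm_2^1\ne0$. The computation in Step 2 gives
$$
fm_2^1=\langle2^{\ell+1}|M_{[\ell+1]}\,g_-^{-1}|13^\ell\rangle=q^\ell\langle2^{\ell+1}|M_{[\ell+1]}|13^\ell\rangle .
$$
The quotient of the tensor algebra of $V$ by the ideal generated by $\mathrm{Im}(R-qI)$ is a skew polynomial ring, and the ordered monomials form its basis. So there is a linear form $\xi$ on $V^{\ot(\ell+1)}$ with $\xi R_s=q\xi$ for all $s$ and $\xi|13^\ell\rangle=1$. The matrix $|2^{\ell+1}\rangle\xi$ commutes with all $R_s$. By Lemma \ref{l:flat} it defines a linear form on $\MM_{\ell+1}$, whose value on $fm_2^1$ is $q^\ell\ne0$. This contradiction completes the proof.\epf

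For $q^2=-1$ one can take $p_{13}=1$. Then $R$ is the Drinfeld--Jimbo matrix of $U_q(sl(3))$, and $z$ is proportional to $(m_2^3)^2m_1^1$. So the restriction on $q$ in the first part of Theorem \ref{th:Z} cannot be dropped even for that matrix, whereas Theorems \ref{th:W} and \ref{th:C} hold at all roots of unity allowed in (\ref{Hecke}).

\end{document}
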